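\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CCE}{\mathrm{CCE}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\IRCP}{\mathrm{IRCP}}
\DeclareMathOperator{\conv}{conv}

\title{Delegation, Public Randomization, and Equilibrium Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when an intermediary who correlates players' actions can do no more than draw a Nash equilibrium at random. In a generic finite game, this happens only if the correlated equilibrium is unique, and the same holds for coarse correlated equilibria (CCE). This answers a question of Sandomirskiy and Wincelberg and strengthens their characterization of uniqueness. In every finite game, three properties are equivalent: each CCE is a lottery over quasi-strict Nash equilibria; the CCE is unique; and the game is strategically equivalent to an enforcement game, pure or mixed. With a continuum of actions, enforcement games no longer account for all cases of uniqueness. We give necessary and sufficient conditions that do, and we determine which distributions can be the unique CCE of a compact game.
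\end{abstract}

\section{Introduction}

A regulator who evaluates a market rule by its Nash equilibria may worry that participants will hand their decisions to a common platform. The platform can always select an equilibrium, and it can make the selection at random. This alone need not concern the regulator, since any bound on expected welfare or expected prices that holds in each equilibrium also holds in a lottery over equilibria. The concern is that the platform can sustain something else. We therefore ask:
\begin{quote}
\emph{In which games is every delegated outcome a lottery over Nash equilibria?}
\end{quote}

\citet{SW}, henceforth SW, study the case in which delegation has only one outcome. They model an intermediary who cannot punish deviators by coarse correlated equilibria (CCE), and one who can by individually rational correlated profiles (IRCP). Their answer rests on \emph{enforcement games}, in which one action profile uniquely maximizes total welfare and each player can secure her payoff at that profile by herself. A finite game has a unique IRCP exactly when it is affinely equivalent to an enforcement game. It has a unique CCE that is pure exactly when it is strategically equivalent to one. SW also show that, generically, the IRCP set equals the convex hull of Nash equilibria only when it is a point. They leave open whether the same is true for CCE or for correlated equilibria (CE).

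Our first result settles both cases. In any finite game, with any number of players, a CE polytope that is not a point has a vertex that is not a quasi-strict Nash equilibrium (Theorem~\ref{th:CE}). All equilibria of a generic game are quasi-strict, so generically there is no middle ground: either the intermediary has no choice, or it can do more than randomize over equilibria. In particular, multiplicity of Nash equilibria creates, by itself, correlated outcomes outside their convex hull.

Our second result is the corresponding strengthening of SW's theorem on CCE. It weakens the hypothesis of uniqueness and drops that of purity. Every CCE is a lottery over quasi-strict Nash equilibria if and only if the game is strategically equivalent to an enforcement game or to a mixed version of one (Theorem~\ref{th:CCE}).

The remaining results remove finiteness. With a continuum of actions, SW show that enforcement is sufficient for uniqueness, and that it is necessary for IRCP in symmetric games. We show that necessity fails in general, even for polynomial utilities. For IRCP it is restored, without symmetry, by allowing welfare weights of different infinitesimal orders (Theorem~\ref{th:IRCP}). For CCE in smooth games, one must also allow infinitesimal changes in the deviations (Theorem~\ref{th:smooth}). Finally, a profile in which player $i$ mixes over $k_i$ actions is the unique CCE of some compact $n$-player game if and only if $\prod_i(k_i-1)\le n-1$ (Theorem~\ref{th:support}). This allows far more randomization than is possible in finite games.

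\paragraph{Roadmap.} Section~\ref{sec:model} fixes notation and recalls the results of SW. Section~\ref{sec:CE} treats lotteries over Nash equilibria, Section~\ref{sec:CCE} characterizes finite games with a unique CCE, and Section~\ref{sec:cont} turns to infinite action sets. Section~\ref{sec:ext} shows that two natural strengthenings of Theorem~\ref{th:CE} are false.

\paragraph{Related literature.} Much is known about the position of an individual Nash equilibrium in the CE polytope. In two-player games, extreme Nash equilibria are vertices \citep{Cripps,ER}, and Cripps gives sufficient conditions for other vertices to exist. \citet{NGH} show that Nash equilibria lie on the boundary of the polytope. \citet{RSY} prove that a regular equilibrium is a vertex if and only if at most two players randomize. \citet{DHP} prove that a generic CE polytope is affinely isomorphic to the full-dimensional polytope of a subgame or is a point, and that in the former case it contains a non-product distribution. Such a distribution may still be a lottery over Nash equilibria. These results thus leave open whether \emph{all} vertices can be Nash equilibria, which is our question.

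Our proof reads the multipliers on incentive constraints as a Markov chain on actions. This idea goes back to \citet{HS} and \citet{NM}, and underlies the dual reduction of \citet{Myerson97}; see also \citet{Viossat08,Viossat10}. We apply it to a minimal face of the polytope, show that the Nash vertices of that face are stationary, and count them in two ways.

The infinitesimal weights of Section~\ref{sec:cont} come from lexicographic separation \citep{HW}. \citet{CKKR} use weights of this kind to characterize Pareto optima, and Theorem~\ref{th:IRCP} carries their idea over to enforcement games. \citet{Ahunbay} studies first-order versions of CCE and dual proofs of their uniqueness.

\section{Games and Solutions}\label{sec:model}

A game $G=(A,u)$ has players $1,\dots,n$ with $n\ge2$, action sets $A_i$ with at least two elements, and utilities $u_i\colon A\to\R$, where $A=\times_iA_i$. Games are finite except in Section~\ref{sec:cont} and its proofs. We identify an action $a_i$ with the point mass $\delta_{a_i}$ and extend $u_i$ multilinearly to vectors $x_j\in\R^{A_j}$. We write $x_1\times\dots\times x_n$ for the product of such vectors, viewed as a signed measure on $A$.

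For $\mu\in\R^A$ and $a_i,b_i\in A_i$, let
\[
D_i(a_i,b_i;\mu)=\sum_{a_{-i}}\mu(a_i,a_{-i})\big(u_i(a_i,a_{-i})-u_i(b_i,a_{-i})\big).
\]
A distribution $\mu\in\Delta(A)$ is
\begin{itemize}
\item a \textbf{CE} if $D_i(a_i,b_i;\mu)\ge0$ for all $i,a_i,b_i$ \citep{Aumann};
\item a \textbf{CCE} if $\E_\mu u_i(a)\ge\E_\mu u_i(b_i,a_{-i})$ for all $i,b_i$ \citep{MV};
\item an \textbf{IRCP} if $\E_\mu u_i(a)\ge\underline u_i=\sup_{\nu_i\in\Delta(A_i)}\inf_{a_{-i}}u_i(\nu_i,a_{-i})$ for all $i$ \citep{Myerson91}.
\end{itemize}
Viewing Nash equilibria as product distributions, we have
\begin{equation}\label{eq:chain}
\emptyset\ne\conv\NE(G)\subseteq\CE(G)\subseteq\CCE(G)\subseteq\IRCP(G).
\end{equation}
A Nash equilibrium $\nu$ is \textbf{quasi-strict} if each player uses all her pure best responses with positive probability. For such an equilibrium,
\begin{equation}\label{eq:qs}
D_i(a_i,b_i;\nu)>0\quad\Longleftrightarrow\quad \nu_i(a_i)>0\ \text{ and }\ \nu_i(b_i)=0.
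\end{equation}
Outside a closed set of utilities of Lebesgue measure zero, all Nash equilibria are quasi-strict \citep{Harsanyi}. This is the sense in which we use the word \emph{generic}.

Games $(A,u)$ and $(A,v)$ are \textbf{strategically equivalent} if $v_i(a)=\gamma_i(u_i(a)+\beta_i(a_{-i}))$ for some $\gamma_i>0$ and functions $\beta_i$. Such games have the same Nash equilibria and the same CCE. They are \textbf{affinely equivalent} if the $\beta_i$ are constant. Following SW, $(A,v)$ is an \textbf{enforcement game} if some $a^*\in A$ satisfies
\[
v_i(a_i^*,a_{-i})\ge0=v_i(a^*)\ \text{ for all }i,a_{-i},\qquad \sum_iv_i(a)<0\ \text{ for all }a\ne a^*.
\]
Theorems 3.1 and 4.1 of SW are the two characterizations quoted in the introduction.

We will twice use strict complementary slackness in the following form.

\begin{lemma}[\citealp{Tucker}]\label{lm:tucker}
Let $X$ be finite, let $\ell_1,\dots,\ell_m\in\R^X$, and suppose that $P=\{\mu\in\Delta(X):\ell_k\cdot\mu\ge0\text{ for all }k\}$ is non-empty. There is $y\in\R^m_+$ such that
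\begin{itemize}
\item $y_k>0$ if and only if $\ell_k\cdot\mu=0$ for all $\mu\in P$;
\item $\sum_ky_k\ell_k(x)\le0$ for all $x$, with equality if and only if $\mu(x)>0$ for some $\mu\in P$.
\end{itemize}
\end{lemma}

\section{Lotteries over Nash Equilibria}\label{sec:CE}

Consider first the battle of the sexes, where the profiles $LL,LR,RL,RR$ pay $(2,1)$, $(0,0)$, $(0,0)$, $(1,2)$. Its mixed equilibrium is $\nu=\frac19(2,4,1,2)$. The CE constraints say that the ratio $\mu/\nu$ at each of $LL$ and $RR$ is at least as large as at each of $LR$ and $RL$. The polytope therefore has five vertices: the three Nash equilibria and
\begin{equation}\label{eq:bos}
\tfrac15(2,0,1,2),\qquad \tfrac14(1,2,0,1).
\end{equation}
Here the existence of non-Nash vertices follows from a count, since a three-dimensional polytope needs four vertices and there are only three equilibria. In larger games equilibria can be exponentially many, and this count is of no direct use. The conclusion holds nonetheless.

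\begin{theorem}\label{th:CE}
In a finite game $G$, every CE is a lottery over quasi-strict Nash equilibria if and only if $\CE(G)$ is a singleton.
\end{theorem}

The ``if'' direction is Lemma~3 of \citet{Viossat08}: a unique CE is a quasi-strict Nash equilibrium. For the other direction, note that a vertex which is a lottery over Nash equilibria must be one of them. It thus suffices to take $B=A$ in the following result.

\begin{proposition}\label{pr:face}
Let $B=\times_iB_i$ with $B_i\subseteq A_i$. If $\CE(G)\cap\Delta(B)$ has more than one point, then it has a vertex that is not a quasi-strict Nash equilibrium.
\end{proposition}

The idea is to pass to a smallest counterexample, where the count does work. We partition each player's actions into $k_i$ classes. The dimension of the polytope forces at least $\prod_ik_i$ vertices, while minimality leaves room for only about $\sum_ik_i$.

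\begin{proof}
Suppose not. Choose a product set $T=\times_iT_i\subseteq B$ that is minimal, under inclusion, subject to $F=\CE(G)\cap\Delta(T)$ having more than one point. Let $V$ be the set of vertices of $F$, so $|V|\ge2$. Since $F$ is a face of $\CE(G)\cap\Delta(B)$, which is a face of $\CE(G)$, every $\nu\in V$ is a quasi-strict Nash equilibrium and a vertex of $\CE(G)$. We say that $\nu$ \emph{uses} $a_i$ if $\nu_i(a_i)>0$ and \emph{omits} it otherwise.

\medskip\noindent\emph{Step 1: supports.} We record three facts.
\begin{enumerate}
\item[(a)] Each $a_i\in T_i$ is omitted by at most one member of $V$, and so is used by at least one.
\item[(b)] Let $\nu\in V$ have support $S=\times_iS_i$. If $h\in\R^A$ vanishes outside $S$, has total mass zero, and satisfies $D_i(a_i,b_i;h)=0$ for all $i$ and $a_i,b_i\in S_i$, then $h=0$.
\item[(c)] Distinct members of $V$ have distinct supports.
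\end{enumerate}
If (a) failed, we could delete $a_i$ from $T_i$, contrary to minimality. In (b), the constraints with $a_i\notin S_i$ vanish at both $\nu$ and $h$, and those with $a_i\in S_i$, $b_i\notin S_i$ are slack at $\nu$ by \eqref{eq:qs}. Hence $\nu\pm\varepsilon h\in\CE(G)$ for small $\varepsilon$, and $h=0$ because $\nu$ is a vertex. Fact (c) follows from (b) with $h=\nu'-\nu$.

\medskip\noindent\emph{Step 2: multipliers.} For $a_i\in T_i$ and $b_i\in A_i$, write $a_i\to b_i$ if every member of $V$ that uses $a_i$ also uses $b_i$. By (a), this forces $b_i\in T_i$. The relation is reflexive and transitive. Let $\bar\mu$ be the average of $V$. By \eqref{eq:qs}, $D_i(a_i,b_i;\cdot)$ vanishes on $F$ if $a_i\to b_i$, and is positive at $\bar\mu$ otherwise. Define
\[
P=\{\mu\in\Delta(T):D_i(a_i,b_i;\mu)\ge0\text{ whenever }a_i\to b_i\}\supseteq F.
\]
If $\mu\in P$, then $(1-\varepsilon)\bar\mu+\varepsilon\mu\in F$ for small $\varepsilon>0$. Consequently,
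\begin{equation}\label{eq:span}
P\subseteq\operatorname{span}V,
\end{equation}
and every constraint with $a_i\to b_i$ binds throughout $P$. Lemma~\ref{lm:tucker} gives numbers $\alpha_i(a_i,b_i)>0$, one for each pair $a_i\to b_i$, such that
\[
g(a)=\sum_i\ \sum_{b_i:\,a_i\to b_i}\alpha_i(a_i,b_i)\big(u_i(b_i,a_{-i})-u_i(a)\big)
\]
is nonnegative on $T$ and vanishes on the support of every $\nu\in V$. Define a linear map $Q_i$ on $\R^{T_i}$ by
\[
Q_i\delta_{a_i}=\sum_{b_i:\,a_i\to b_i}\alpha_i(a_i,b_i)(\delta_{b_i}-\delta_{a_i}).
\]
It generates a continuous-time Markov chain on $T_i$ with jump rates $\alpha_i$. The multilinear extension of $g$ is
\begin{equation}\label{eq:g}
g(x)=\sum_iu_i(Q_ix_i,x_{-i}).
\end{equation}

\medskip\noindent\emph{Step 3: every $\nu\in V$ is stationary, that is, $Q_i\nu_i=0$ for all $i$.} Let $S=\times_iS_i$ be the support of $\nu$. Let $Z_i$ be the space of vectors supported on $S_i$ with total mass zero, and let $Z=\times_iZ_i$. Indifference in equilibrium gives $u_i(z_i,\nu_{-i})=0$ for $z_i\in Z_i$. Consider the bilinear form
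\[
J(z,d)=\sum_i\sum_{j\ne i}u_i(z_i,d_j,\nu_{-ij})\qquad\text{on }Z\times Z.
\]
We claim that $J$ is nondegenerate. Suppose that $J(\cdot,d)=0$, and put $h=\sum_jd_j\times\nu_{-j}$. For $a_i,b_i\in S_i$ and $z_i=\delta_{a_i}-\delta_{b_i}$,
\[
D_i(a_i,b_i;h)=d_i(a_i)\,u_i(z_i,\nu_{-i})+\nu_i(a_i)\sum_{j\ne i}u_i(z_i,d_j,\nu_{-ij})=0.
\]
By (b), $h=0$. The marginal of $h$ on $A_j$ is $d_j$, so $d=0$, which proves the claim.

No arrow leaves $S_i$, so $Q_i$ maps vectors supported on $S_i$ into $Z_i$. In particular, $q_i=Q_i\nu_i\in Z_i$. Since $g$ vanishes on $S$, for each $d_j\in Z_j$ formula \eqref{eq:g} gives
\[
0=g(d_j,\nu_{-j})=u_j(Q_jd_j,\nu_{-j})+\sum_{i\ne j}u_i(q_i,d_j,\nu_{-ij}).
\]
The first term on the right is zero because $Q_jd_j\in Z_j$. Summing over $j$ yields $J(q,d)=0$ for all $d\in Z$. A square matrix with trivial right kernel has trivial left kernel, so $q=0$.

\medskip\noindent\emph{Step 4: a lower bound on $|V|$.} By (a) and Step~3, every action in $T_i$ has positive probability under some stationary distribution. The chain therefore has no transient states, and $\to$ is an equivalence relation on $T_i$. Let $k_i$ be the number of its classes. Each class $C$ carries a unique stationary distribution $\rho_C$, and each $\nu\in V$ uses either all actions in $C$ or none. As in \citet{Myerson97}, we have:
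\begin{enumerate}
\item[(d)] If $\rho_j$ is a stationary distribution for each $j\ne i$, then $u_i(\cdot,\rho_{-i})$ is constant on each class of player $i$.
\end{enumerate}
Indeed, let $a_i$ maximize $u_i(\cdot,\rho_{-i})$ over a class $C$. By \eqref{eq:g},
\[
0\le g(a_i,\rho_{-i})=\sum_{b_i\in C}\alpha_i(a_i,b_i)\big(u_i(b_i,\rho_{-i})-u_i(a_i,\rho_{-i})\big).
\]
No term is positive, so all are zero.

By (d), each product $\rho_{C_1}\times\dots\times\rho_{C_n}$ belongs to $P$. These products have disjoint supports and so are linearly independent. By \eqref{eq:span},
\begin{equation}\label{eq:lower}
|V|\ge\prod_ik_i.
\end{equation}

\medskip\noindent\emph{Step 5: an upper bound on $|V|$.} Let $I=\{i:k_i\ge2\}$ and $m=|I|$. A player outside $I$ has a single class, and she plays the same strategy, with support $T_i$, in all members of $V$.

Suppose that $m\le1$, say $I\subseteq\{1\}$. All members of $V$ have the same $\nu_{-1}$. By quasi-strictness they have the same support, contradicting (c).

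Suppose that $m\ge3$. By (a), each class is omitted by at most one member of $V$. By (c), at most one member omits no class. Hence
\[
\frac{|V|}{\prod_ik_i}\le\frac{1+\sum_{i\in I}k_i}{\prod_{i\in I}k_i}\le\frac{1+2m}{2^m}<1,
\]
contradicting \eqref{eq:lower}.

Finally, suppose that $I=\{1,2\}$ with $k_1\le k_2$. Let $\nu\in V$ use all classes of player~2 and $s$ classes of player~1. We claim that $s\ge k_2$. The linear combinations $d_2$ of player~2's distributions $\rho_C$ with total mass zero form a space of dimension $k_2-1$. By (d) and linearity, $u_i(\cdot,d_2,\nu_{-2i})$ is constant on each class of each player $i\ne2$. Requiring it to take the same value on the $s$ classes used by player~1 imposes $s-1$ linear equations on $d_2$. If $s<k_2$, they have a solution $d_2\ne0$. Then $h=d_2\times\nu_{-2}$ satisfies the hypotheses of (b): for player~1 by the choice of $d_2$, for player~2 by her indifference against $\nu_{-2}$, and for the others because they have a single class. Since $h\ne0$, this is impossible, and the claim follows.

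Thus $s=k_1$, and $\nu$ has support $T$. By (c) there is at most one such $\nu$. Every other member of $V$ omits a class of player~2, so (a) gives $|V|\le k_2+1<2k_2\le k_1k_2$. This again contradicts \eqref{eq:lower}.
\end{proof}

The next corollary answers the question in Section~5 of SW and contains their Proposition~5.1 on IRCP.

\begin{corollary}\label{cor:generic}
Suppose that all Nash equilibria of $G$ are quasi-strict, as they are in a generic game.
\begin{itemize}
\item Each of $\CE(G)$, $\CCE(G)$, and $\IRCP(G)$ equals $\conv\NE(G)$ if and only if it is a singleton.
\item For any two distinct Nash equilibria, there is a CE outside $\conv\NE(G)$ that uses only actions played in these two equilibria.
\end{itemize}
\end{corollary}

\begin{proof}
If one of the three sets equals $\conv\NE(G)$, then so does $\CE(G)$ by \eqref{eq:chain}, and Theorem~\ref{th:CE} makes this set a singleton. The converse is immediate from \eqref{eq:chain}. For the second item, apply Proposition~\ref{pr:face} with $B_i$ the union of player $i$'s two supports.
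\end{proof}

\section{Unique Coarse Correlated Equilibria}\label{sec:CCE}

Matching pennies has a unique CCE but is not strategically equivalent to an enforcement game. To cover such cases, we let players secure their payoffs by mixed strategies.

\begin{definition}
A game $H=(A,v)$ is a \emph{mixed enforcement game} if there is a product distribution $\sigma$, in which two players use two actions each and the others use one, such that:
\begin{itemize}
\item $v_i(\sigma_i,a_{-i})\ge0$ for all $i$ and $a_{-i}$;
\item $\sum_iv_i(a)$ is zero on the support $S$ of $\sigma$ and negative outside $S$;
\item the $2\times2$ game obtained by restricting $H$ to $S$ has no pure Nash equilibrium.
\end{itemize}
\end{definition}

The first two conditions confine the intermediary to $S$. The third leaves it no choice within $S$.

\begin{theorem}\label{th:CCE}
For a finite game $G$, the following are equivalent:
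\begin{enumerate}
\item[(i)] every CCE is a lottery over quasi-strict Nash equilibria;
\item[(ii)] $G$ has a unique CCE;
\item[(iii)] $G$ is strategically equivalent to an enforcement game or to a mixed enforcement game.
\end{enumerate}
For a generic game, they are also equivalent to $\CCE(G)=\conv\NE(G)$.
\end{theorem}

The proof is in Appendix~\ref{app:CCE}. The main new implication is that (i) implies (ii), which rests on Theorem~\ref{th:CE}. That (ii) implies (iii) follows the lines of Lemma~B.1 and Proposition~4.2 of SW, with a shorter count of constraints.

For a designer, the theorem says that in a generic game it is no easier to limit an intermediary to public randomization than to leave it a single outcome. Either goal requires weights $\gamma_i>0$ and an equilibrium $\sigma$ for which
\begin{equation}\label{eq:Phi}
\Phi_{\gamma,\sigma}(a)=\sum_i\gamma_i\big(u_i(a)-u_i(\sigma_i,a_{-i})\big)
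\end{equation}
is negative outside the support of $\sigma$. For pure $\sigma$, this function is SW's local potential.

\section{Continua of Actions}\label{sec:cont}

We now allow each $A_i$ to be a measurable space with measurable singletons, and utilities to be bounded and measurable. A game is \textbf{compact} if the $A_i$ are compact metric spaces and utilities are continuous. Compact games have maximin strategies and mixed Nash equilibria \citep{Glicksberg}.

Consider the compact game
\begin{equation}\label{eq:chainex}
A_i=[0,1],\qquad u_1(a)=-a_1^2,\qquad u_i(a)=a_{i-1}-a_i^2\quad\text{for }i\ge2.
\end{equation}
Each player guarantees zero by playing $0$. Individual rationality forces $a_1=0$, then $a_2=0$, and so on, so the IRCP is unique. Yet no positive weights make $0$ a welfare maximizer: raising $a_1$ slightly costs player~1 a second-order amount and gives player~2 a first-order gain. Player~1 would need infinitely more weight than player~2. We allow for this by letting weights depend on a small parameter.

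\begin{definition}
$G$ is a \emph{lexicographic enforcement game} if there are $a^*\in A$ and real polynomials $\gamma_i(t)$, positive for all small $t>0$, such that $u_i(a_i^*,a_{-i})\ge u_i(a^*)$ for all $i,a_{-i}$, and each $a\ne a^*$ satisfies
\[
\sum_i\gamma_i(t)\big(u_i(a)-u_i(a^*)\big)<0\qquad\text{for all small }t>0.
\]
How small $t$ must be may depend on $a$.
\end{definition}

\begin{theorem}\label{th:IRCP}
Suppose that each player has a maximin strategy. Then $G$ has a unique IRCP if and only if it is a lexicographic enforcement game. The weights can be chosen of degree at most $n-1$, and this bound cannot be lowered for any $n$, even among compact games.
\end{theorem}

The proof is in Appendix~\ref{app:lex}. In a finite game one value of $t$ serves all profiles, so we recover Theorem~3.1 of SW.

\medskip
For CCE, lexicographic weights do not suffice. Consider the two-player game
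\begin{equation}\label{eq:smoothex}
A_i=[-1,1],\qquad u_i(a)=a_i(a_j^2-a_i)\quad\text{for }j\ne i.
\end{equation}
Total welfare is $-a_1^2(1-a_2)-a_2^2(1-a_1)\le0$. Against any distribution, player $i$ earns $\frac14(\E a_j^2)^2$ by deviating to $\frac12\E a_j^2$. Hence $(0,0)$ is the unique CCE. However, at $(1,1)$ neither player gains by switching to $0$, so the local potential vanishes there whatever the weights. What rules out $(1,1)$ is a deviation to an action \emph{near} $0$.

In smooth games, such deviations are the only missing ingredient. Suppose that each $A_i\subset\R^{d_i}$ is compact and convex, and that utilities are twice continuously differentiable near $A$. Call $a^*$ \textbf{nondegenerate} if it is an interior strict Nash equilibrium at which the Hessian of each $u_i(\cdot,a_{-i}^*)$ is negative definite. Write
\[
r_i(a)=u_i(a)-u_i(a_i^*,a_{-i}),\qquad m_i(a)=\nabla_{a_i}u_i(a_i^*,a_{-i}).
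\]

\begin{theorem}\label{th:smooth}
A nondegenerate equilibrium $a^*$ is the unique CCE if and only if there are real polynomials $\gamma_i(t)$, positive for small $t>0$, and $\R^{d_i}$-valued polynomials $\lambda_i(t)$ with $\lambda_i(t)/\gamma_i(t)\to0$ as $t\downarrow0$, such that each $a\ne a^*$ satisfies
\[
\sum_i\big(\gamma_i(t)\,r_i(a)-\lambda_i(t)\cdot m_i(a)\big)<0\qquad\text{for all small }t>0.
\]
\end{theorem}

The proof is also in Appendix~\ref{app:lex}. To first order, the sum is the function \eqref{eq:Phi} with player $i$ deviating to $a_i^*+\lambda_i/\gamma_i$. In game \eqref{eq:smoothex}, one can take $\gamma_i=1$ and $\lambda_i=t$. Without smoothness or purity, a routine duality argument still gives an exact, though less explicit, criterion.

\begin{proposition}\label{pr:dual}
A distribution $\sigma$ is the unique CCE of a compact game if and only if, for every continuous $f$ with $\E_\sigma f=0$ and every $\varepsilon>0$, there are weights $\gamma_i>0$ and mixed strategies $\tau_i$ with $\Phi_{\gamma,\tau}\le\varepsilon-f$ on $A$.
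\end{proposition}

\begin{proof}
Under the condition, every CCE $\mu$ has $0\le\E_\mu\Phi_{\gamma,\tau}\le\varepsilon-\E_\mu f$. Thus $\E_\mu f\le0$ whenever $\E_\sigma f=0$, which forces $\mu=\sigma$. A CCE exists, so $\sigma$ is the unique one.

Conversely, let $\sigma$ be the unique CCE. The functions $\Phi_{\gamma,\tau}+p$, with $\gamma_i\ge0$ and $p\ge0$ continuous, form a convex cone in $C(A)$. If $-f$ were outside its closure, separation would give a signed measure $\mu$ that is nonnegative on the cone and has $\int f\,d\mu>0$. After normalization, $\mu$ would be a CCE different from $\sigma$. Hence $\Phi_{\gamma,\tau}\le\varepsilon/2-f$ for some $\gamma_i\ge0$ and $\tau_i$. Increasing the weights slightly makes them positive.
\end{proof}

In a finite game, a unique CCE is either pure or a $2\times2$ randomization. Even a unique CE never has three players randomizing \citep{RSY}. Deviations to nearby actions remove these restrictions, and the next theorem identifies the one that remains. Recall that a unique CCE of a compact game is a Nash equilibrium, hence a product distribution.

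\begin{theorem}\label{th:support}
Let $\sigma_i$ be a probability measure whose support is a compact metric space $X_i$ with $k_i\in\{1,2,\dots,\infty\}$ points. Then $\sigma=\sigma_1\times\dots\times\sigma_n$ is the unique CCE of some compact game with $X_i\subseteq A_i$ if and only if
\[
\prod_{i=1}^n(k_i-1)\le n-1,
\]
where $0\cdot\infty=0$. In a symmetric compact game, a unique CCE is pure.
\end{theorem}

The proof is in Appendix~\ref{app:support}. Thus, if one player is pure, the others can have arbitrary distributions. With three players, all three can randomize, over supports of sizes $(2,2,2)$ or $(2,2,3)$ up to order.

\section{Extensions}\label{sec:ext}

One might hope to drop quasi-strictness from Theorem~\ref{th:CE}, or to assume only that Nash equilibria are finitely many. The example in Table~2 of SW rules this out. Two players choose $L$ or $R$, and each gets $1$ unless she plays $R$ against $L$, in which case she gets $0$. All four sets in \eqref{eq:chain} equal the segment between the two equilibria $LL$ and $RR$, and $LL$ is strict. So the theorem cannot tolerate even one exceptional vertex. We do not classify the degenerate games in which the convex hull of Nash equilibria exhausts the CE or the CCE.

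One might also hope for a version of Corollary~\ref{cor:generic} about payoffs instead of distributions. This fails on an open set of games. In the battle of the sexes, the vertices \eqref{eq:bos} pay $(\frac65,\frac65)$ and $(\frac34,\frac34)$. Both points are interior to the triangle spanned by the Nash payoffs $(2,1)$, $(1,2)$, and $(\frac23,\frac23)$. The five vertices vary continuously with utilities, and CE and CCE coincide in $2\times2$ games. Hence, in all nearby games, the CE and CCE payoff sets equal the triangle of Nash payoffs. The outcomes that an intermediary adds may therefore matter to a regulator who cares about actions without giving the players any new payoff vector.

\appendix

\section{Proof of Theorem~\ref{th:CCE}}\label{app:CCE}

\emph{(i) implies (ii).} Under (i), $\CCE(G)=\CE(G)$ by \eqref{eq:chain}, and this set is a singleton by Theorem~\ref{th:CE}.

\medskip\noindent\emph{(ii) implies (i) and (iii).} Let $\sigma$ be the unique CCE. It is a Nash equilibrium; let $S=\times_iS_i$ be its support. Apply Lemma~\ref{lm:tucker} to the constraints $\ell_{i,b_i}(a)=u_i(a)-u_i(b_i,a_{-i})$. The multiplier $y_{i,b_i}$ is positive exactly when $b_i$ is a best response to $\sigma_{-i}$. Put
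\[
\gamma_i=\sum_{b_i}y_{i,b_i}>0,\qquad \tau_i(b_i)=y_{i,b_i}/\gamma_i,\qquad v_i(a)=\gamma_i\big(u_i(a)-u_i(\tau_i,a_{-i})\big).
\]
Then $H=(A,v)$ is strategically equivalent to $G$, and $v_i(\tau_i,\cdot)=0$. Moreover, $\sum_iv_i$ is zero on $S$ and negative elsewhere. For every $b_i$,
\[
v_i(b_i,\tau_{-i})=\sum_jv_j(b_i,\tau_{-i})\le0=v_i(\tau).
\]
So $\tau$ is a Nash equilibrium, and $\tau=\sigma$. Since $\tau_i$ uses every best response to $\sigma_{-i}$, the equilibrium $\sigma$ is quasi-strict. This gives (i).

If $\sigma$ is pure, $H$ is an enforcement game. Otherwise, let $k_i=|S_i|$ and $M=\{i:k_i\ge2\}$. Let $L$ be the space of vectors supported on $S$ with total mass zero, so $\dim L=\prod_{i\in M}k_i-1\ge1$. Consider the inequalities
\begin{equation}\label{eq:cone}
\ell_{i,b_i}\cdot h\ge0\qquad\text{for }i\in M,\ b_i\in S_i.
\end{equation}
Every other CCE constraint is slack at $\sigma$ or vanishes identically on $S$. So any $h\in L$ satisfying \eqref{eq:cone} makes $\sigma+\varepsilon h$ a CCE for small $\varepsilon>0$, and must be zero.

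At least $\dim L+1$ homogeneous inequalities are needed to cut $L$ down to the origin. Hence $\sum_{i\in M}k_i\ge\prod_{i\in M}k_i$, which leaves only $|M|=1$, or $|M|=2$ with both $k_i=2$. If $|M|=1$, the mixing player is indifferent on $S$, so every $h\in L$ satisfies \eqref{eq:cone}, a contradiction. Thus $S$ is $2\times2$. If the restricted game had a pure equilibrium $a$, then $h=\delta_a-\sigma\ne0$ would satisfy \eqref{eq:cone}. So $H$ is a mixed enforcement game.

\medskip\noindent\emph{(iii) implies (ii).} Let $H=(A,v)$ be a game of either kind, and let $\sigma$, with support $S$, be its distinguished profile. Every CCE $\mu$ has $\E_\mu v_i(a)\ge\E_\mu v_i(\sigma_i,a_{-i})\ge0$ for each $i$. Summing over $i$ shows that $\mu$ is supported on $S$. In the pure case we are done.

In the mixed case, $\mu$ is a CCE of a $2\times2$ game with no pure equilibrium. Each of its four profiles has a strictly profitable unilateral switch, so these switches form a cycle $p_1,p_2,p_3,p_4$. Let $c_k>0$ be the gain from moving from $p_k$ to $p_{k+1}$, with indices modulo~4. The four CCE constraints read
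\[
\mu(p_k)\le\frac{c_{k+2}}{c_k}\,\mu(p_{k-1}).
\]
The four ratios multiply to one, so all the inequalities bind, and they determine $\mu$.

The last sentence of the theorem holds because all equilibria of a generic game are quasi-strict. \qed

\section{Proofs of Theorems~\ref{th:IRCP} and~\ref{th:smooth}}\label{app:lex}

We use the standard fact that the mean of a bounded random vector with values in $X\subseteq\R^d$ lies in $\conv X$, with no closure needed. We also use lexicographic separation in the following form.

\begin{lemma}\label{lm:lex}
Let $X\subseteq\R^d$ be non-empty. Then $0\notin\conv X$ if and only if there is an $\R^d$-valued polynomial $p$ such that each $x\in X$ satisfies $p(t)\cdot x<0$ for all small $t>0$. One can take $\deg p\le d-1$.
\end{lemma}

\begin{proof}
If $p$ exists, a single $t$ serves any finitely many points of $X$, so $0\notin\conv X$. Conversely, suppose that $C=\conv X$ omits $0$. Choose $p_0\ne0$ with $p_0\cdot x\le0$ on $C$. If $C$ meets the hyperplane $p_0^\perp$, repeat inside that hyperplane to obtain $p_1$, and so on. The dimension drops each time and $0\notin C$, so the intersection is empty after at most $d$ steps. For each $x\in C$, the sequence $p_0\cdot x,\,p_1\cdot x,\dots$ has a first nonzero term, and it is negative. Take $p(t)=\sum_kt^kp_k$.
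\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:IRCP}]
Fix a profile $a^*$ and normalize $u(a^*)=0$. Let
\[
X=\{u(a):a\ne a^*\}\cup\{-e_1,\dots,-e_n\}\subseteq\R^n,
\]
where the $e_i$ are the unit vectors. Then $0\in\conv X$ if and only if some distribution on $A\setminus\{a^*\}$ gives every player a nonnegative expected utility. By Lemma~\ref{lm:lex}, the weights in the definition of a lexicographic enforcement game exist if and only if there is no such distribution, and they can then be taken of degree at most $n-1$. The points $-e_i$ account for positivity of the weights.

Suppose that $G$ is a lexicographic enforcement game at $a^*$. Then $\underline u_i\ge0$ for all $i$. An IRCP other than $\delta_{a^*}$, conditioned on $A\setminus\{a^*\}$, would be a distribution of the kind just excluded. The product of maximin strategies is an IRCP, so there is exactly one.

Conversely, suppose that the IRCP is unique. We first argue as in Section~3 of SW. The IRCP is a product $\nu$ of maximin strategies. Choose $a_i^*$ with $u_i(a_i^*,\nu_{-i})\ge u_i(\nu)$. Then $\delta_{a_i^*}\times\nu_{-i}$ is an IRCP, so $\nu_i=\delta_{a_i^*}$. If $u_i(a^*)>\underline u_i$, player $i$ could put a small probability on another action and create a second IRCP. Hence $a_i^*$ guarantees $\underline u_i=u_i(a^*)$, which we normalize to zero. By uniqueness, no distribution on $A\setminus\{a^*\}$ gives all players nonnegative utility. The required weights therefore exist.

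For sharpness, consider game \eqref{eq:chainex}, where $a^*=0$. Let $i<n$ and $s\in(0,1]$, and take the profile with $a_i=s$ and all other actions zero. Any admissible weights satisfy $\gamma_{i+1}(t)s-\gamma_i(t)s^2<0$ for small $t$. As $s$ is arbitrary, $\gamma_{i+1}(t)/\gamma_i(t)\to0$. So $\gamma_n$ vanishes at $t=0$ to order at least $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
Call a distribution $\mu$ on $A\setminus\{a^*\}$ a \emph{witness} if, for each $i$, either $\E_\mu r_i>0$, or $\E_\mu r_i=0$ and $\E_\mu m_i=0$. We first show that a second CCE exists if and only if a witness does.

Let $\mu\ne\delta_{a^*}$ be a CCE. Then $\E_\mu r_i\ge0$. If equality holds, the interior point $a_i^*$ maximizes $b_i\mapsto\E_\mu u_i(b_i,a_{-i})$, so $\E_\mu m_i=0$. Both $r_i$ and $m_i$ vanish at $a^*$. Conditioning $\mu$ on $A\setminus\{a^*\}$ thus gives a witness.

Conversely, let $\mu$ be a witness. Nondegeneracy, compactness, and Taylor's theorem give $c,C>0$ such that, whenever $a_i^*+z\in A_i$,
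\[
u_i(a_i^*+z,a_{-i}^*)-u_i(a^*)\le-c|z|^2,\qquad u_i(a_i^*+z,a_{-i})-u_i(a_i^*,a_{-i})\le m_i(a)\cdot z+C|z|^2.
\]
Take $\varepsilon>0$ with $(1-\varepsilon)c-\varepsilon C\ge c/2$. Under $(1-\varepsilon)\delta_{a^*}+\varepsilon\mu$, the gain from deviating to $a_i^*+z$ is at most
\[
-\frac c2|z|^2+\varepsilon\,\E_\mu m_i\cdot z-\varepsilon\,\E_\mu r_i\ \le\ \frac{\varepsilon^2}{2c}|\E_\mu m_i|^2-\varepsilon\,\E_\mu r_i.
\]
For small $\varepsilon$ this is nonpositive for all $i$, so we have a second CCE.

Now work in $\times_i(\R\times\R^{d_i})$. Let $X$ consist of the vectors $(r_i(a),-m_i(a))_i$ with $a\ne a^*$, together with all vectors that equal $(-1,z)$ in one block $i$, for some $z\in\R^{d_i}$, and vanish in the other blocks. A witness exists if and only if $0\in\conv X$. Apply Lemma~\ref{lm:lex} and write $p=(\gamma_i,\lambda_i)_i$. The vectors of the first kind give the inequality in the theorem. Those of the second kind say that, for each $z$, we have $\gamma_i(t)>\lambda_i(t)\cdot z$ for small $t>0$. This is equivalent to $\gamma_i(t)>0$ for small $t>0$ together with $\lambda_i(t)/\gamma_i(t)\to0$.
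\end{proof}

\section{Proof of Theorem~\ref{th:support}}\label{app:support}

Let $X=\times_iX_i$. Let $Z$ be the span of the functions $z_1(x_1)\cdots z_n(x_n)$, where each $z_i$ is continuous on $X_i$ and has $\sigma_i$-mean zero. Then $\dim Z=\prod_i(k_i-1)$, and each member of $Z$ integrates to zero in each coordinate separately.

\medskip\noindent\emph{Necessity.} Let $\sigma$ be a CCE. Suppose that some nonzero $h\in Z$ has $\E_\sigma[hu_i]\ge0$ for all $i$. For small $\varepsilon>0$, the distribution with density $1+\varepsilon h$ with respect to $\sigma$ differs from $\sigma$ and has the same marginal on each $A_{-i}$. Deviation payoffs are unchanged and no player's utility falls, so this is a second CCE.

If $\dim Z\ge n$, such an $h$ exists, since the linear map $h\mapsto(\E_\sigma[hu_i])_i$ either has a nontrivial kernel or is onto $\R^n$.

If the game is symmetric, a unique CCE has identical marginals. Unless they are point masses, take $h=\prod_iz(x_i)$ with $z\ne0$ of mean zero. The numbers $\E_\sigma[hu_i]$ are all equal, so $h$ or $-h$ gives a second CCE.

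\medskip\noindent\emph{Sufficiency.} Suppose that $\dim Z\le n-1$. Choose $w_1,\dots,w_n\in Z$ that span $Z$ and sum to zero. Let $A_i=X_i\times[0,1]$, with typical element $(x_i,y_i)$, and identify $X_i$ with $X_i\times\{0\}$. The extra coordinate will let player $i$ bet that the others do not follow $\sigma_{-i}$.

Consider the continuous functions on $X_{-i}$ with $\sigma_{-i}$-mean zero and supremum norm at most one. Choose a sequence $\varphi_{i,1},\varphi_{i,2},\dots$ of them in which each member of a countable dense subset appears infinitely often. Define $\varphi_i(y,\cdot)$ for $y\in(0,1]$ to equal $\varphi_{i,m}$ at $y=1/m$ and to be affine in $y$ between these points. Put
\[
F_i(y,x_{-i})=y\,\varphi_i(y,x_{-i}),\qquad F_i(0,x_{-i})=0.
\]
This function is continuous and has $\sigma_{-i}$-mean zero for each $y$. Let $P_j$ denote integration over $x_j$ with respect to $\sigma_j$. For $j\ne i$, set
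\[
F_{ij}=\Big(\prod_{l<j,\ l\ne i}P_l\Big)(F_i-P_jF_i).
\]
Then $P_jF_{ij}=0$ and $F_{ij}(0,\cdot)=0$, and the sum $\sum_{j\ne i}F_{ij}$ telescopes to $F_i$. Define
\[
u_i(x,y)=w_i(x)+F_i(y_i,x_{-i})-y_i^2-\sum_{j\ne i}F_{ji}(y_j,x_{-j}).
\]
Total welfare is $-\sum_iy_i^2$. If player $i$ draws $x_i$ independently from $\sigma_i$ and chooses $y_i=s$, the first and last terms average to zero, and she earns $F_i(s,x_{-i})-s^2$.

Let $\mu$ be a CCE. The deviation with $s=0$ gives $\E_\mu u_i\ge0$ for all $i$. Summing, we find that $y=0$ almost surely and $\E_\mu u_i=\E_\mu w_i=0$. Thus $\mu$ is a distribution on $X$ under which every member of $Z$ has mean zero.

Suppose that the marginal of $\mu$ on $X_{-i}$ differed from $\sigma_{-i}$. Some member of the dense subset would have $\mu$-mean $c>0$, and it would equal $\varphi_{i,m}$ for some $m>1/c$. The deviation with $s=1/m$ would earn $sc-s^2>0$, a contradiction. Hence $\mu$ and $\sigma$ have the same marginal on every $X_{-i}$.

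If some $k_i=1$, this already gives $\mu=\sigma$. Otherwise $X$ is finite, and every function on $X$ is a sum of a member of $Z$ and functions that each ignore one coordinate. Again $\mu=\sigma$. Since a CCE exists, $\sigma$ is the unique one. \qed

\end{document}
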